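\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\tr{{\triangle}}
\def\sph{\mathbb{S}^{d-1}}
\def\SS{{\mathbb S}}
\def\BB{{\mathbb B}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CA{{\mathcal A}}
\def\fp{{\mathfrak p}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Moduli of smoothness with finitely many angles]
{Moduli of Smoothness with Finitely Many Angles and a Nearly Optimal Restricted Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{modulus of smoothness, best approximation, sphere, Euler angles, restricted spectral gap, class field tower}
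\subjclass[2020]{41A17, 41A63, 22E30, 43A75}

\begin{abstract}
The modulus of smoothness of Dai and Xu on the unit sphere is a supremum over all Euler angles of size at most $t$. We show that one fixed set of $O(\log(1/t)\log\log(1/t))$ angles gives an equivalent quantity, for every order, every $1\le p<\infty$, and every function on a sphere of dimension at least two. At least $c\log(1/t)$ rotations are necessary, and no finite set works on the circle or for $p=\infty$. The result rests on a restricted spectral gap, for every compact semisimple Lie group, with $O(\log(1/t)\log\log(1/t))$ generators within distance $t$ of the identity. The earlier constructions use a power of $1/t$ generators.
\end{abstract}

\maketitle

\section{Introduction}

A modulus of smoothness is useful for estimating best approximation to the extent that it can be evaluated, and the obstacle to evaluating it is the supremum in its definition. In this paper we ask how many differences are really needed on the unit sphere $\sph$ and the unit ball $\BB^d$ of $\RR^d$.

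\subsection{Moduli of smoothness on the sphere}
Let $\|\cdot\|_p$ be the norm of $L^p(\sph)$, and let $E_n(f)_p$ be the distance in this norm from $f$ to the polynomials of degree less than $n$. For $Q\in SO(d)$ write $T_Qf(x)=f(Qx)$ and $\tr_Q^r=(I-T_Q)^r$. Let $O_t$ be the set of rotations that move every point of $\sph$ by a geodesic distance at most $t$.

Three moduli are known to give direct and inverse theorems for $E_n(f)_p$. The oldest, $\omega_r^*(f,t)_p$, is built from spherical means \cite{Rus}. The second is Ditzian's \cite{Di},
$$
 \wt\omega_r(f,t)_p:=\sup_{Q\in O_t}\|\tr_Q^rf\|_p,
$$
where the supremum runs over a set of dimension $d(d-1)/2$. In search of a computable modulus, Dai and Xu \cite{DX} lowered this dimension to one. Let $Q_{i,j,\theta}$ be the rotation by the angle $\theta$ in the $(x_i,x_j)$-plane and $\tr^r_{i,j,\theta}:=\tr^r_{Q_{i,j,\theta}}$. Their modulus is
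$$
 \omega_r(f,t)_p:=\sup_{|\theta|\le t}\ \max_{1\le i<j\le d}\|\tr_{i,j,\theta}^rf\|_p .
$$

The remaining supremum can be replaced by an integral \cite[Lemma 2.6]{DX}. On a cube, Ditzian and Prymak \cite{DP} recovered the usual modulus from differences on dyadic meshes, using infinitely many levels. There is a classical reason not to expect more. Given finitely many angles $\theta$, Dirichlet's theorem supplies arbitrarily large integers $m$ for which all the numbers $e^{im\theta}$ are close to $1$. So in any one coordinate plane a finite set of angles overlooks some high frequencies.

Our main result says that the different planes make up for each other, and that very few angles are needed. For a finite set $\Theta\subset\RR$ put
$$
 \omega_r^{\Theta}(f)_p:=\max_{\theta\in\Theta}\ \max_{1\le i<j\le d}\|\tr_{i,j,\theta}^rf\|_p .
$$

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $0<t\le 1/16$ there is a set $\Theta_t\subset[-t,t]$ with
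\begin{equation}\label{eq:size}
 \#\Theta_t\le C\log\frac1t\,\log\log\frac1t
\end{equation}
such that, for all $d\ge3$, $r\in\NN$, $1\le p<\infty$ and $f\in L^p(\sph)$,
\begin{equation}\label{eq:main}
 \omega_r^{\Theta_t}(f)_p\le\omega_r(f,t)_p\le c\,\omega_r^{\Theta_t}(f)_p,
\end{equation}
where $c$ depends only on $d$, $r$ and $p$.
\end{thm}

No smoothness or band limitation of $f$ is assumed, and there is no remainder term. The Jackson inequality, the inverse inequality and the equivalence with $K$-functionals therefore all hold for a maximum of $(\log n)^{1+o(1)}$ fixed differences. The same is true on the ball.

The theorem is close to the best possible, even if arbitrary rotations in $O_t$ are allowed. We show in Theorem \ref{thm:lower} that a Jackson inequality needs at least $c\log(1/t)$ of them, and that no finite set suffices when $d=2$ or $p=\infty$. We do not know whether the factor $\log\log(1/t)$ in \eqref{eq:size} can be removed. Our set $\Theta_t$ involves a random choice and is not given by a formula.

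\subsection{Restricted spectral gap}
When $r=1$ and $p=2$, the inequality \eqref{eq:main} is a statement about spectral gap. Lubotzky, Phillips and Sarnak \cite{LPS} constructed finite sets of rotations of $\SS^2$ with an optimal gap. Bourgain and Gamburd \cite{BG} proved a gap for every algebraic set generating a dense subgroup of $SU(2)$, and Benoist and de Saxc\'e \cite{BS} did so for all compact simple groups. In the last two results the gap depends on the set.

Generators within distance $t$ of the identity hardly move frequencies much lower than $1/t$. One can still ask for a gap, independent of $t$, at high frequencies. Such a \emph{restricted spectral gap} was obtained by Bourgain and Yehudayoff \cite{BY} for $SL_2(\RR)$ acting on the projective line, and by Boutonnet, Ioana and Salehi Golsefidy \cite[Theorem B]{BIS} for connected simple Lie groups. The number of generators in these constructions is a power of $1/t$. For compact groups we reduce it exponentially.

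\begin{thm}\label{thm:gap}
Let $G$ be a compact connected semisimple Lie group with a bi-invariant Riemannian metric, and let $B_t$ be the closed ball of radius $t$ about the identity. For $0<t\le1/16$ there is a symmetric probability measure $\nu_t$, supported on at most $C\log(1/t)\log\log(1/t)$ points of $B_t$, such that
\begin{equation}\label{eq:gap}
 \sup_{g\in B_t}\|\pi(g)v-v\|^2\le C\int_G\|\pi(g)v-v\|^2\,d\nu_t(g)
\end{equation}
for every continuous unitary representation $\pi$ of $G$ and every vector $v$. Moreover, $\|\pi(\nu_t)\|\le1-1/C$ for every irreducible $\pi$ whose highest weight has length at least $1/t$. The constant $C$ depends only on $G$ and its metric.
\end{thm}

The theorem of \cite{BIS} has features that we do not claim: it covers noncompact groups, its generators lie in a prescribed dense algebraic subgroup, and the operator norm tends to zero with $t$.

\subsection{The method}
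The method of \cite{BG} gives a uniform gap when the logarithm of the number of generators is comparable to their logarithmic height. An algebraic rotation other than $I$ within distance $t$ of $I$ has unnormalized logarithmic height at least of order $\log(1/t)$. This is why a power of $1/t$ generators appears. Random sampling, as in Alon and Roichman \cite{AR}, thins out such a set, but in general it controls only finitely many representations.

We get around this by taking the large set inside three circle subgroups, with angles that generate a group of rank only $k\sim\log(1/t)$. On each circle, \emph{all} representations are then governed by the characters of $\ZZ^k$, and a sample of size $O(k\log k)$ controls them simultaneously. What we need is $2^k$ algebraic numbers of modulus one, of degree $O(k)$ and with a bounded denominator. They come from a class field tower with a split prime. This source of numbers of modulus one is borrowed from the recent disproof of the unit distance conjecture \cite{OA}, in the simplified form of \cite{ABG}. Besides the tower, the one deep result used in the proof of Theorem \ref{thm:gap} is the flattening lemma of \cite{BG,BS}.

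\subsection{Organization of the paper}
There are three parts. Part 1 proves the spectral gap. Part 2 applies it to approximation on the sphere and the ball. Part 3 contains the examples that give the lower bounds.

The letters $c,C$ denote positive constants that may change from one occurrence to the next, and $A\sim B$ means $c A\le B\le C A$. They never depend on $t$ or on the function. In Part 1 they are absolute, except in the proof of Theorem \ref{thm:gap}. We write $\avg$ for the mean over a finite set.

\part{A Spectral Gap for Few Small Rotations}

In Section 2 we construct a large set of small angles. In Section 3 we prove a gap for the corresponding rotations and then discard almost all of them.

\section{Algebraic Angles}

\subsection{The number fields}
The first lemma is a standard consequence of the Golod--Shafarevich theorem.

\begin{lem}\label{lem:field}
For each $k=2,4,8,\ldots$ there is a totally real field $F\subset\RR$ of degree $k$ such that $5$ splits completely in $K:=F(\sqrt{-1})$ and the class number of $K$ is at most $C^k$.
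\end{lem}

\begin{proof}
Let $D$ be a product of twenty distinct primes congruent to $1$ modulo $20$. Then $5$ splits in $F_0=\QQ(\sqrt D)$. Let $\Gamma$ be the Galois group of the maximal $2$-extension of $F_0$ that is unramified at all places, including the infinite ones. By genus theory, the minimal number $g$ of generators of $\Gamma$ is at least $18$. By Shafarevich's bound, $\Gamma$ is defined by at most $g+2$ relations \cite[Chapter 11]{Ko}.

Factor out the Frobenius classes of the two primes above $5$. The quotient has a minimal presentation with $g'\ge16$ generators and at most $g'+4<g'^2/4$ relations. By the Golod--Shafarevich theorem \cite[Chapter 7]{Ko} it is an infinite pro-$2$ group, so it has open subgroups of index $2^j$ for every $j$. Thus there is a totally real field $F$ of degree $k$, unramified over $F_0$, in which $5$ splits completely. Since $5$ splits in $\QQ(\sqrt{-1})$, it splits completely in $K$.

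The discriminants satisfy $|d_K|\le4^kd_F^2=(4D)^k$. By Minkowski's bound, each ideal class of $K$ contains an integral ideal of norm at most $|d_K|^{1/2}$. The number of such ideals is at most $|d_K|\,\zeta_K(2)\le|d_K|\,\zeta(2)^{2k}$.
\end{proof}

Complex conjugation is the nontrivial automorphism of $K$ over $F$. We list the $2k$ primes of $K$ above $5$ as $\fp_1,\bar\fp_1,\ldots,\fp_k,\bar\fp_k$. The support of $a\in\ZZ^k$ is the set $\{\iota:a_\iota\ne0\}$.

\begin{lem}\label{lem:angles}
There is an absolute constant $M\in\NN$ with the following property. For each $k$ as above there are a subgroup $\Lambda\subset\ZZ^k$, a homomorphism $a\mapsto\theta_a$ from $\Lambda$ to $\RR/4\pi\ZZ$, and a set $\CA=-\CA\subset\Lambda\cap[-M,M]^k$ such that
\begin{enumerate}[\rm(i)]
\item for $a\in\Lambda$, the number $u_a:=e^{i\theta_a}$ belongs to $K$ and generates the fractional ideal $\prod_\iota(\fp_\iota/\bar\fp_\iota)^{a_\iota}$;
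\item $\#\CA\ge2^k$, and $|\theta_a|\le2^{-k}$ for $a\in\CA$;
\item all vectors in $\CA$ have the same nonempty support.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ consist of those $a$ for which $\prod_\iota\fp_\iota^{a_\iota}$ is principal. Its index in $\ZZ^k$ is at most $C^k$. For each $a$ in a basis of $\Lambda$, choose a generator $\alpha$ of this ideal and choose $\theta_a$ with $e^{i\theta_a}=\alpha/\bar\alpha$. Extending by linearity gives (i).

Some coset $a^0+\Lambda$ contains at least $(M/C)^k$ points of $\{0,\ldots,M\}^k$. Cover $\RR/4\pi\ZZ$ by $13\cdot2^k$ arcs of length $2^{-k}$, and sort these points $a$ by an arc containing $\theta_{a-a^0}$. Subtract one member of the largest class from the other members. This gives at least $\frac1{13}(M/2C)^k-1$ nonzero vectors $a\in\Lambda\cap[-M,M]^k$ with $|\theta_a|\le2^{-k}$. If $M$ is large enough, there are at least $4^k$ of them, so at least $2^k$ have the same support. Let $\CA$ consist of these and their negatives.
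\end{proof}

For $a\in\CA$ we regard $\theta_a$ as a real number in $[-2^{-k},2^{-k}]$. From now on $k\ge k_0$, where $k_0$ is a sufficiently large absolute constant, and
$$
 q:=2\cdot5^M,\qquad \tau:=(2q)^{-k},\qquad \beta:=\frac1{12\log_2(2q)} .
$$
Note that $\beta$ does not depend on $k$.

\subsection{Separation of words}
Let $R_j(\theta)\in SO(3)$ be the rotation by $\theta$ about the coordinate axis $e_j$, and let
$$
 \Sigma:=\{R_j(\theta_a):1\le j\le3,\ a\in\CA\}.
$$
This set is closed under inversion. A \emph{reduced word} of length $\ell\ge0$ is a sequence $(j_1,a^1),\ldots,(j_\ell,a^\ell)$ in $\{1,2,3\}\times\CA$ in which consecutive axes are different. Its value is $R_{j_1}(\theta_{a^1})\cdots R_{j_\ell}(\theta_{a^\ell})$. We use reduction modulo a prime, as in the classical constructions of free rotation groups (cf.\ \cite{Sw}). Here the prime depends on the pair of words.

\begin{lem}\label{lem:words}
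If $w$ and $w'$ are the values of two different reduced words of length at most $\ell$, then $\|w-w'\|\ge\tau^\ell$ in the operator norm.
\end{lem}

\begin{proof}
We first show that $w\ne w'$. We may cancel the common initial segment of the two words. If the remaining words begin with $(j,a)$ and $(j,a')$ for the same $j$, choose $\iota$ with $a_\iota\ne a'_\iota$. Otherwise choose any $\iota$ in the common support of $\CA$. In both cases $\iota$ lies in that support. Hence $w^{-1}w'$ is a nonempty product of factors $R_j(\theta_b)$ with $b\in\Lambda$ and $b_\iota\ne0$, in which consecutive axes are different.

Put $z_j^\pm=e_{j+1}\mp ie_{j+2}$, with indices modulo $3$, and $P_j^\pm=\frac12z_j^\pm(z_j^\pm)^*$. Then
$$
 R_j(\theta_b)=u_bP_j^++e_je_j^*+u_b^{-1}P_j^- .
$$
The valuation of $u_b$ at $\fp_\iota$ is $b_\iota$. So $5^{|b_\iota|}R_j(\theta_b)$ is integral at $\fp_\iota$, and modulo $\fp_\iota$ it is a nonzero multiple of $P_j^+$ or of $P_j^-$. If $j\ne j'$, then $(z_j^\pm)^*z_{j'}^\pm$ is a power of $i$ for every choice of signs. Consequently $5^Nw^{-1}w'$ is nonzero modulo $\fp_\iota$, where $N\ge1$ is the sum of the numbers $|b_\iota|$. Thus $w^{-1}w'\ne I$.

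The entries of the matrices in $\Sigma$ lie in $F$ and become algebraic integers after multiplication by $q$. Let $z$ be a nonzero entry of $w-w'$. Every embedding of $F$ sends $w$ and $w'$ to real orthogonal matrices, so all conjugates of $z$ have modulus at most $2$. The norm of $q^\ell z$ is a nonzero integer. Hence $|z|\ge2^{-k}q^{-k\ell}\ge\tau^\ell$.
\end{proof}

\section{The Restricted Spectral Gap}

\subsection{Expansion of small sets}
Let $\sigma$ be the normalized surface measure on $\SS^2$. In this section a cap of radius $\rho$ is a set $c(x,\rho)=\{y\in\SS^2:|x-y|\le\rho\}$.

\begin{lem}\label{lem:expand}
Let $0<\rho\le\tau^4$. If a measurable set $A\subset\SS^2$ is covered by fewer than $\rho^{-\beta}$ caps of radius $\rho$, then
$$
 \avg_{s\in\Sigma}\sigma(sA\setminus A)\ge\tfrac1{100}\,\sigma(A).
$$
\end{lem}

\begin{proof}
Suppose the inequality fails, so that in particular $\sigma(A)>0$. Let rotations act diagonally on $\SS^2\times\SS^2$, with the invariant measure $\sigma_2=\sigma\times\sigma$, and put
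$$
 B:=\{(x,y)\in A\times A:|x\times y|\ge\tau/10\}.
$$

{\it Step 1: $B$ is almost invariant.} Fix $x\in\SS^2$ and let $U=\{y:|x\times y|<\tau/10\}$. This set lies in $c(x,\tau/9)\cup c(-x,\tau/9)$. Choose $j$ with $x_j^2\le1/3$. Among the elements of $\Sigma$ with axis $e_j$ there is an $s$ with $\sigma(sA\setminus A)\le\frac3{100}\sigma(A)$. Lemma \ref{lem:words} gives $\|s-I\|\ge\tau$, so $\tau\sqrt{2/3}\le|sx-x|\le2^{-k}$. It follows that $sU\cap U=\emptyset$, and therefore
$$
 s(A\cap U)\subset(A\setminus U)\cup(sA\setminus A).
$$
This implies $\sigma(A\setminus U)\ge\sigma(A)/4$. Integrating over $x\in A$ gives $\sigma_2(B)\ge\sigma(A)^2/4$. Since $|x\times y|$ is invariant under rotations,
\begin{equation}\label{eq:boundary}
 \avg_{s\in\Sigma}\sigma_2\{z\in B:sz\notin B\}\le\tfrac2{100}\sigma(A)^2\le\tfrac8{100}\sigma_2(B).
\end{equation}

{\it Step 2: pruning.} Say that an axis $j$ is good for a point $z$ and a set $E$ if $R_j(\theta_a)z\in E$ for at least one tenth of the $a\in\CA$. Put $B_0=B$, and let $B_{N+1}$ be the set of $z\in B_N$ for which at least two axes are good for $z$ and $B_N$. Let $B_\infty=\bigcap_NB_N$ and $Z=B\setminus B_\infty$. Define $N(z)=N$ on $B_N\setminus B_{N+1}$, $N(z)=\infty$ on $B_\infty$, and $N(z)=-1$ outside $B$.

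If $z\in Z$, then $N(sz)<N(z)$ for at least a fraction $\frac23\cdot\frac9{10}=\frac35$ of the $s\in\Sigma$. The map $(z,s)\mapsto(sz,s^{-1})$ preserves measure. Hence, among the pairs $(z,s)$ with both $z$ and $sz$ in $Z$, those with $N(sz)<N(z)$ make up at most one half. By \eqref{eq:boundary},
$$
 \tfrac35\sigma_2(Z)\le\tfrac12\sigma_2(Z)+\tfrac8{100}\sigma_2(B).
$$
So $\sigma_2(Z)\le\frac45\sigma_2(B)$, and $B_\infty$ is not empty. Because $\Sigma$ is finite, for each $z\in B_\infty$ at least two axes are good for $z$ and $B_\infty$.

{\it Step 3: counting.} Let $\ell\ge2$ be the integer with $\tau^{\ell+3}<\rho\le\tau^{\ell+2}$. Start at a point $(x,y)\in B_\infty$ and take $\ell$ steps inside $B_\infty$, each time using a good axis different from the preceding one. The number of reduced words obtained in this way is at least
$$
 (2^k/10)^\ell\ge2^{k\ell/2}=\tau^{-6\beta\ell}\ge\rho^{-2\beta},
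$$
and each has a value $w$ with $wx,wy\in A$. There are fewer than $\rho^{-2\beta}$ pairs of caps. Hence two of the words have values $w,w'$ with $|wx-w'x|\le2\rho$ and $|wy-w'y|\le2\rho$. Since $|x\times y|\ge\tau/10$, one of $x,y$ is at distance at least $\tau/20$ from the axis of $w^{-1}w'$. Thus
$$
 \|w-w'\|\le40\rho/\tau\le40\tau^{\ell+1}<\tau^\ell,
$$
contrary to Lemma \ref{lem:words}.
\end{proof}

\subsection{A gap for the large set}
Let $X_1,X_2,X_3$ be the basis of the Lie algebra of $SU(2)$ for which $e^{\theta X_j}$ covers $R_j(\theta)$. The group $SU(2)$ acts on $\SS^2$ through this covering. Define a symmetric probability measure on $SU(2)$ by
$$
 \nu:=\tfrac12\delta_I+\tfrac12\avg_{1\le j\le3,\ a\in\CA}\delta_{\exp(\theta_aX_j)} .
$$
The next lemma follows from Lemma \ref{lem:expand} by the usual passage from an isoperimetric inequality to a heat kernel bound (cf.\ \cite{Gr}).

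\begin{lem}\label{lem:escape}
If $0<\rho\le\tau^5$ and $N\ge C\log(1/\rho)$, then for all $x,y\in\SS^2$,
$$
 \nu^{*N}\{g:|gx-y|\le\rho/2\}\le C\rho^{\beta/4}.
$$
\end{lem}

\begin{proof}
The operator $P\phi(y)=\int\phi(g^{-1}y)\,d\nu(g)$ on $L^2(\SS^2)$ satisfies $0\le P\le I$. Let $\phi_0$ be the indicator function of $c(x,\rho)$ divided by its integral, and let $\phi_N=P^N\phi_0$. Then $\int\phi_N\,d\sigma=1$ and
\begin{equation}\label{eq:phiN}
 \phi_N(y)\sim\rho^{-2}\,\nu^{*N}\{g:gx\in c(y,\rho)\}.
\end{equation}

Suppose that $\|\phi_N\|_2^2\ge\rho^{-2+\beta/2}$. Put $h=\|\phi_N\|_2^2/4$ and $\psi=(\phi_N-h)_+$. From $\psi^2\ge\phi_N^2-2h\phi_N$ we get $\|\psi\|_2^2\ge\|\phi_N\|_2^2/2$. By \eqref{eq:phiN}, a family of disjoint caps of radius $\rho$ with centers in $\{\psi>0\}$ has at most $C\rho^{-\beta/2}$ members. As $k_0$ is large, $\{\psi>0\}$ is covered by fewer than $(2\rho)^{-\beta}$ caps of radius $2\rho$. Apply Lemma \ref{lem:expand} to the level sets of $\psi^2$ and integrate over the levels:
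$$
 \tfrac1{100}\|\psi\|_2^2\le\avg_{s\in\Sigma}\|\psi^2-\psi^2\circ s\|_1
 \le2\|\psi\|_2\avg_{s\in\Sigma}\|\phi_N-\phi_N\circ s\|_2 .
$$
Therefore
$$
 \la(I-P)\phi_N,\phi_N\ra=\tfrac14\avg_{s\in\Sigma}\|\phi_N-\phi_N\circ s\|_2^2\ge c\|\phi_N\|_2^2,
$$
and $\|\phi_{N+1}\|_2^2\le\la P\phi_N,\phi_N\ra\le(1-c)\|\phi_N\|_2^2$.

The norms $\|\phi_N\|_2$ are nonincreasing and $\|\phi_0\|_2^2\le C\rho^{-2}$. It follows that $\|\phi_N\|_2^2\le\rho^{-2+\beta/2}$ for $N\ge C\log(1/\rho)$. Let $b$ be the probability in the statement. By \eqref{eq:phiN}, $\phi_N\ge c\rho^{-2}b$ on $c(y,\rho/2)$. Hence $c\rho^{-2}b^2\le\rho^{-2+\beta/2}$.
\end{proof}

We now recall the flattening lemma. Let $\chi_\delta$ be the indicator function of the ball of radius $\delta$ about the identity of $SU(2)$, divided by its Haar measure. Let $H^{(\rho)}$ denote the $\rho$-neighborhood of a set $H$.

\begin{lem}[{\cite[Lemma 2.5]{BS}}]\label{lem:flat}
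Given $\alpha,\kappa>0$, there are $\varepsilon,\delta_0>0$ such that the following holds for $0<\delta<\delta_0$. Let $\eta$ be a symmetric probability measure on $SU(2)$ with $\|\eta*\chi_\delta\|_2^2\ge\delta^{-\alpha}$. Suppose that $\eta*\eta(H^{(\rho)})\le\delta^{-\varepsilon}\rho^\kappa$ for all $\rho\ge\delta$ and all proper closed connected subgroups $H$. Then
$$
 \|(\eta*\chi_\delta)*(\eta*\chi_\delta)\|_2\le\delta^\varepsilon\|\eta*\chi_\delta\|_2 .
$$
\end{lem}

For $\lambda=0,\frac12,1,\ldots$, let $\pi_\lambda$ be the irreducible representation of $SU(2)$ of dimension $2\lambda+1$. Then $\pi_\lambda(e^{\theta X_j})=e^{i\theta J_j}$, where $J_j$ is self-adjoint with eigenvalues $-\lambda,-\lambda+1,\ldots,\lambda$, and
\begin{equation}\label{eq:casimir}
 J_1^2+J_2^2+J_3^2=\lambda(\lambda+1)I .
\end{equation}
The next proof is the concluding argument of \cite{BG,BS}, which goes back to Sarnak and Xue \cite{SX}. We give it in order to check that the constants do not depend on $k$.

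\begin{prop}\label{prop:large}
There are absolute constants $c_0,C_0>0$ such that, for $\lambda\ge2^{C_0k}$ and every vector $v$ in the space of $\pi_\lambda$,
$$
 \sum_{j=1}^3\avg_{a\in\CA}\|e^{i\theta_aJ_j}v-v\|^2\ge c_0\|v\|^2 .
$$
\end{prop}

\begin{proof}
Take $\varepsilon,\delta_0$ from Lemma \ref{lem:flat} with $\alpha=1/2$ and $\kappa=\beta/4$. They are absolute constants. Put $\delta=c/\lambda$, with $c$ so small that $\|\pi_\lambda(\chi_\delta)-I\|\le1/2$. If $C_0$ is large, then $\delta<\min\{\delta_0,\tau^6\}$ and $\delta^\varepsilon\le\tau^3$. Let $N=\lceil C\log(1/\delta)\rceil$, with $C$ as in Lemma \ref{lem:escape}.

A proper closed connected subgroup $H$ fixes some $x\in\SS^2$, so $H^{(\rho)}\subset\{g:|gx-x|\le C\rho\}$. For $N'\ge N$ and $\rho\ge\delta$ we therefore have
$$
 \nu^{*N'}(H^{(\rho)})\le C\tau^{-2}\rho^{\beta/4}\le\delta^{-\varepsilon}\rho^{\beta/4}.
$$
Indeed, the first inequality follows from Lemma \ref{lem:escape} if $\rho\le\tau^6$, and is trivial otherwise.

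Let $b_j=\|\nu^{*2^jN}*\chi_\delta\|_2$. This sequence is nonincreasing and $b_0\le C\delta^{-3/2}$. The function $\chi_\delta$ is central and $\chi_\delta\le C\chi_\delta*\chi_\delta$. Hence Lemma \ref{lem:flat} gives $b_{j+1}\le C\delta^\varepsilon b_j\le\delta^{\varepsilon/2}b_j$ as long as $b_j^2\ge\delta^{-1/2}$. So $b_j^2\le\delta^{-1/2}$ for $j=\lceil4/\varepsilon\rceil$. Since $\pi_\lambda(\nu)$ is self-adjoint, Plancherel's theorem yields
$$
 \tfrac14(2\lambda+1)\,\|\pi_\lambda(\nu)\|^{2^{j+1}N}\le b_j^2\le C\lambda^{1/2}.
$$
As $2^{j+1}N\le C\log\lambda$ and $\lambda$ is large, we conclude that $\|\pi_\lambda(\nu)\|\le1-c$. The sum in the statement equals $12\la(I-\pi_\lambda(\nu))v,v\ra$.
\end{proof}

\subsection{Selection of few angles}
This is where the small rank of $\Lambda$ is used.

\begin{thm}\label{thm:su2}
For $0<t\le1/16$ there is a probability measure $\varpi_t$ on $[-t,t]$ whose support $\Theta_t$ contains $t$ and satisfies \eqref{eq:size}, such that
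\begin{equation}\label{eq:su2}
 \max_{1\le j\le3}\sup_{|\theta|\le t}\|\pi(e^{\theta X_j})v-v\|^2
 \le C\sum_{j=1}^3\int\|\pi(e^{\theta X_j})v-v\|^2\,d\varpi_t(\theta)
\end{equation}
for every continuous unitary representation $\pi$ of $SU(2)$ and every vector $v$.
\end{thm}

\begin{proof}
Let $k$ be the least power of $2$ with $k\ge\max\{k_0,\log_2(1/t)\}$. Then $k\sim\log(1/t)$ and $|\theta_a|\le t$ for $a\in\CA$. For a measure $\varpi$ on $[-t,t]$ and a unit vector $v$ in the space of $\pi_\lambda$, put
$$
 \mathcal E_\varpi(v):=\sum_{j=1}^3\int\|e^{i\theta J_j}v-v\|^2\,d\varpi(\theta).
$$
We have $\|e^{i\theta J_j}-I\|\le2\min\{1,\lambda t\}$ for $|\theta|\le t$, and $\pi$ is an orthogonal sum of irreducible representations. So it suffices to find $\varpi_t$ such that
\begin{equation}\label{eq:goal}
 \mathcal E_{\varpi_t}(v)\ge c\min\{1,\lambda t\}^2\quad\text{for all $\lambda>0$ and all unit vectors $v$}.
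\end{equation}

{\it High frequencies.} For $\xi\in[0,2\pi]^k$ and $a\in\CA$, let $g_\xi(a)=|e^{i\la\xi,a\ra}-1|^2\in[0,4]$. Since $\CA\subset[-M,M]^k$,
$$
 |g_\xi(a)-g_{\xi'}(a)|\le2Mk\,\|\xi-\xi'\|_\infty .
$$
Hence there are at most $(Ck)^k$ functions $g_{\xi'}$ such that every $g_\xi$ is uniformly within $c_0/18$ of one of them. Draw $a^1,\ldots,a^R$ independently and uniformly from $\CA$. By Hoeffding's inequality, the sample mean of a given $g_{\xi'}$ differs from its mean over $\CA$ by more than $c_0/18$ with probability at most $2e^{-cR}$. For a suitable $R\le Ck\log k$ there is therefore a sample with
\begin{equation}\label{eq:sample}
 \avg_{1\le\iota\le R}g_\xi(a^\iota)\ge\avg_{a\in\CA}g_\xi(a)-\frac{c_0}6\quad\text{for all }\xi .
\end{equation}
Let $\varpi'$ be the mean of the point masses at $\theta_{a^1},\ldots,\theta_{a^R}$.

For every $m\in\frac12\ZZ$, however large, $a\mapsto e^{im\theta_a}$ is a character of $\Lambda$. It extends to a character of $\ZZ^k$, so $|e^{im\theta_a}-1|^2=g_\xi(a)$ for some $\xi$. Expand $v$ in eigenvectors of each $J_j$ and apply \eqref{eq:sample} to each eigenvalue $m$. With Proposition \ref{prop:large}, this gives
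$$
 \mathcal E_{\varpi'}(v)\ge c_0/2\qquad\text{for all }\lambda\ge2^{C_0k}.
$$

{\it Low frequencies.} If $|m|\ge1/t$, then the mean of $|e^{im\theta}-1|^2$ over $[-t,t]$ is at least $2(1-\sin1)>1/4$. By Hoeffding's inequality there are at most $Ck$ angles in $[-t,t]$ over which the mean is at least $1/8$, for all $m\in\frac12\ZZ$ with $1/t\le|m|\le2^{C_0k}$. Let $\varpi''$ divide mass $1/2$ equally among these angles and give mass $1/2$ to the angle $t$. For $\lambda\le2^{C_0k}$ and every eigenvalue $m$ of $J_j$,
$$
 \int|e^{im\theta}-1|^2\,d\varpi''(\theta)\ge c\min\{1,m^2t^2\}\ge c\,m^2\min\{\lambda^{-2},t^2\}.
$$
By \eqref{eq:casimir}, $\mathcal E_{\varpi''}(v)\ge c\min\{1,\lambda t\}^2$. Thus $\varpi_t=(\varpi'+\varpi'')/2$ satisfies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Each root $\alpha$ of $G$ determines a homomorphism $SU(2)\to G$. Let $Y_{\alpha,j}$ be the image of $X_j$ under its differential. Since $G$ is semisimple, these vectors span its Lie algebra. Put $t'=t/\max\{1,\max|Y_{\alpha,j}|\}$. Let $\nu_t$ be the distribution of a random element that equals the identity with probability $1/2$, and otherwise equals $\exp(\pm\theta Y_{\alpha,j})$. Here $\theta$ has distribution $\varpi_{t'}$, while $\alpha$, $j$ and the sign are uniform. This measure is symmetric, and its support lies in $B_t$ and has the stated size.

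Using canonical coordinates of the second kind, we can write each $g\in B_t$ as a product of a bounded number of factors $\exp(\theta Y_{\alpha,j})$ with $|\theta|\le t'$. Hence \eqref{eq:gap} follows from \eqref{eq:su2} and the triangle inequality.

Let $\pi$ be irreducible, with highest weight of length $\lambda\ge1/t$, and let $\|v\|=1$. The formula for the Casimir eigenvalue gives a unit vector $Y$ with $\|d\pi(Y)v\|\ge c\lambda$. Since $\|d\pi(Y)\|\le\lambda$, we get $\|\pi(e^{Y/\lambda})v-v\|\ge c$. Now \eqref{eq:gap} yields $\la\pi(\nu_t)v,v\ra\le1-c$. The operator $\pi(\nu_t)$ is positive semidefinite, so its norm is at most $1-c$.
\end{proof}

\part{Approximation on the Unit Sphere and the Unit Ball}

In this part $\Theta_t$ is the set given by Theorem \ref{thm:su2}. Constants may depend on $d$, $r$, $p$ and, on the ball, on the weight.

\section{Approximation on the Unit Sphere}

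\subsection{Preliminaries}
We use the following facts from \cite[Sections 2 and 3]{DX}, valid for $1\le p<\infty$. First, $\omega_r(f,\lambda t)_p\le(\lambda+1)^r\omega_r(f,t)_p$, and
\begin{equation}\label{eq:DX}
 E_n(f)_p\le c\,\omega_r(f,n^{-1})_p,\qquad
 \omega_r(f,n^{-1})_p\le c\,n^{-r}\sum_{k=1}^nk^{r-1}E_k(f)_p .
\end{equation}
Second, there are operators $V_n$, uniformly bounded on $L^p$, with $\|f-V_nf\|_p\le cE_n(f)_p$. The operator $V_n$ multiplies the spherical harmonics of degree $k$ by a scalar, equal to $1$ for $k\le n$ and to $0$ for $k\ge2n$. In particular it commutes with rotations.

Third, if $P$ is a polynomial of degree at most $\pi/t$, then
\begin{equation}\label{eq:stechkin}
 \omega_r(P,t)_p\le c\max_{i<j}\|\tr^r_{i,j,t}P\|_p .
\end{equation}
This is Stechkin's inequality for trigonometric polynomials, applied on the orbits of $Q_{i,j,\theta}$; see the proof of \cite[Lemma 2.6]{DX}.

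We also need a well-known inequality of Landau--Kolmogorov type.

\begin{lem}\label{lem:LK}
For $Q\in SO(d)$ and $h\in L^p(\sph)$,
$$
 \|\tr_Qh\|_p\le c\,\|\tr_Q^rh\|_p^{1/r}\,\|h\|_p^{1-1/r}.
$$
\end{lem}

\begin{proof}
The operators $e^{-s\tr_Q}=e^{-s}e^{sT_Q}$, $s>0$, are contractions. Taylor's formula gives $s\|\tr_Qh\|_p\le2\|h\|_p+\frac12s^2\|\tr_Q^2h\|_p$. Optimizing in $s$ and replacing $h$ by $\tr_Q^{j-1}h$, we see that $b_j=\|\tr_Q^jh\|_p$ satisfies $b_j^2\le4b_{j-1}b_{j+1}$. Thus $2^{j^2}b_j$ is a log-convex sequence, and the inequality follows.
\end{proof}

\subsection{Proof of the main theorem}
We pass from $L^2$ to $L^1$ through level sets, and from $L^1$ to $L^p$ through the Mazur map, as is done for expander graphs in \cite{Ma}.

\begin{lem}\label{lem:Lp}
For $d\ge3$, $1\le p<\infty$ and real-valued $h\in L^p(\sph)$,
$$
 \omega_1(h,t)_p\le c\,\bigl(\omega_1^{\Theta_t}(h)_p\bigr)^{1/p}\,\|h\|_p^{1-1/p}.
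$$
\end{lem}

\begin{proof}
Every coordinate plane lies in a three-dimensional coordinate subspace. Let $SU(2)$ act on $L^2(\sph)$ through the rotations of this subspace. Theorem \ref{thm:su2} gives
$$
 \omega_1(f,t)_2^2\le c\sum_{i<j}\int\|\tr_{i,j,\theta}f\|_2^2\,d\varpi_t(\theta).
$$
For an indicator function $f$ we have $\|\tr_Qf\|_2^2=\|\tr_Qf\|_1$. For a real-valued $f\in L^1$ we have $\|\tr_Qf\|_1=\int_\RR\|\tr_Q1_{\{f>s\}}\|_1\,ds$. Integrating over $s$, we obtain
\begin{equation}\label{eq:L1}
 \omega_1(f,t)_1\le c\sum_{i<j}\int\|\tr_{i,j,\theta}f\|_1\,d\varpi_t(\theta)\le c\,\omega_1^{\Theta_t}(f)_1 .
\end{equation}
Now take $f=|h|^{p-1}h$. For real $a$ and $b$,
$$
 2^{1-p}|a-b|^p\le\bigl||a|^{p-1}a-|b|^{p-1}b\bigr|\le p\,|a-b|\,(|a|+|b|)^{p-1}.
$$
Thus $\|\tr_Qh\|_p^p\le c\|\tr_Qf\|_1$ and, by H\"older's inequality, $\|\tr_Qf\|_1\le c\|\tr_Qh\|_p\|h\|_p^{p-1}$. Inserting these in \eqref{eq:L1} proves the lemma.
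\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality in \eqref{eq:main} holds because $\Theta_t\subset[-t,t]$. For the second we may assume that $f$ is real-valued. Let $n=\lfloor1/t\rfloor$ and $h=f-V_nf$. Since $V_{\lfloor n/2\rfloor}h=0$, the Jackson inequality in \eqref{eq:DX} gives
$$
 \|h\|_p\le cE_{\lfloor n/2\rfloor}(h)_p\le c\,\omega_1(h,t)_p .
$$
By Lemmas \ref{lem:Lp} and \ref{lem:LK}, it follows that
$$
 \|h\|_p\le c\,\bigl(\omega_r^{\Theta_t}(h)_p\bigr)^{1/(pr)}\|h\|_p^{1-1/(pr)} .
$$
Hence $\|h\|_p\le c\,\omega_r^{\Theta_t}(h)_p\le c\,\omega_r^{\Theta_t}(f)_p$, because $V_n$ is bounded and commutes with rotations. For the same reason, \eqref{eq:stechkin} and the fact that $t\in\Theta_t$ give $\omega_r(V_nf,t)_p\le c\,\omega_r^{\Theta_t}(f)_p$. Therefore
\[
 \omega_r(f,t)_p\le2^r\|h\|_p+\omega_r(V_nf,t)_p\le c\,\omega_r^{\Theta_t}(f)_p.\qedhere
\]
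\end{proof}

\subsection{Direct and inverse theorems, and other moduli}
Theorem \ref{thm:main} and \eqref{eq:DX} give the following.

\begin{cor}\label{cor:best}
For $d\ge3$, $r\in\NN$, $1\le p<\infty$, $f\in L^p(\sph)$ and $n\ge16$,
$$
 E_n(f)_p\le c\,\omega_r^{\Theta_{1/n}}(f)_p,\qquad
 \omega_r^{\Theta_{1/n}}(f)_p\le c\,n^{-r}\sum_{k=1}^nk^{r-1}E_k(f)_p .
$$
\end{cor}

Let $\Delta_0$ be the Laplace--Beltrami operator and let
$$
 K_r^*(f,t)_p:=\inf_g\bigl\{\|f-g\|_p+t^r\|(-\Delta_0)^{r/2}g\|_p\bigr\}.
$$
For $1<p<\infty$, the equivalence of $\omega_r$ with $K_r^*$ is proved in \cite{DX} for $r=1,2$ and left open for $r\ge3$. It follows from standard elliptic theory, so our finite maximum can replace all of the earlier moduli.

\begin{cor}
For $d\ge3$, $r\in\NN$, $1<p<\infty$ and $0<t\le1/16$,
$$
 \omega_r^{\Theta_t}(f)_p\sim\omega_r(f,t)_p\sim\wt\omega_r(f,t)_p\sim\omega_r^*(f,t)_p\sim K_r^*(f,t)_p .
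$$
\end{cor}

\begin{proof}
It is known that $\omega_r\le\wt\omega_r\sim\omega_r^*\sim K_r^*$; see \cite[Section 3.4]{DX}. Let $D_{i,j}=x_j\partial_i-x_i\partial_j$. By \cite[Theorem 3.6]{DX}, $\omega_r$ is equivalent to the $K$-functional formed with the seminorm $\max_{i<j}\|D_{i,j}^rg\|_p$. So it remains to show that, for smooth $g$,
$$
 \|(-\Delta_0)^{r/2}g\|_p\le c\max_{i<j}\|D_{i,j}^rg\|_p .
$$
The fields $D_{i,j}$ are skew-adjoint and span each tangent space. Hence $L=(-1)^r\sum_{i<j}D_{i,j}^{2r}$ is a self-adjoint elliptic operator of order $2r$ whose kernel consists of the constants. Let $L^{-1}$ be its inverse on functions of mean zero, extended by zero on the constants. Then
$$
 (-\Delta_0)^{r/2}g=(-1)^r\sum_{i<j}\bigl[(-\Delta_0)^{r/2}L^{-1}D_{i,j}^r\bigr]D_{i,j}^rg .
$$
The operators in brackets are classical pseudodifferential operators of order zero, and so are bounded on $L^p$ for $1<p<\infty$ \cite[Chapters XI and XII]{Ta}.
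\end{proof}

\section{Approximation on the Unit Ball}

Let $W_\mu(x)=(1-\|x\|^2)^{\mu-1/2}$ with $\mu=(m-1)/2$ and $m\in\NN$. Let $E_n(f)_{p,\mu}$ be the error of best approximation in $L^p(\BB^d,W_\mu)$ by polynomials of degree less than $n$. With $\wt f(x,x_{d+1})=f(x)$, define
$$
 \Omega_r(f,\theta)_{p,\mu}:=\max_{1\le i<j\le d+1}\|\tr^r_{i,j,\theta}\wt f\|_{L^p(\BB^{d+1},W_{\mu-1/2})},
$$
where the norm is that of $L^p(\SS^d)$ if $m=1$. The modulus of \cite[Section 5.2]{DX} on the ball is $\omega_r(f,t)_{p,\mu}=\sup_{|\theta|\le t}\Omega_r(f,\theta)_{p,\mu}$.

\begin{thm}
Let $d+m\ge3$, $r\in\NN$, $1\le p<\infty$ and $f\in L^p(\BB^d,W_\mu)$. For $0<t\le1/16$,
$$
 \omega_r(f,t)_{p,\mu}\sim\max_{\theta\in\Theta_t}\Omega_r(f,\theta)_{p,\mu}.
$$
Consequently, for $n\ge16$,
$$
 c\,E_n(f)_{p,\mu}\le\max_{\theta\in\Theta_{1/n}}\Omega_r(f,\theta)_{p,\mu}\le C\,n^{-r}\sum_{k=1}^nk^{r-1}E_k(f)_{p,\mu}.
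$$
\end{thm}

\begin{proof}
Define $F(x,x')=f(x)$ for $(x,x')\in\SS^{d+m-1}$ with $x\in\BB^d$. Fix $\theta$ and $i<j$. If $i>d$, then $\tr^r_{i,j,\theta}F=0$. If $i\le d$, then integrating out the variables that do not occur shows that $\|\tr^r_{i,j,\theta}F\|_{L^p(\SS^{d+m-1})}$ is a fixed multiple of the norm of $\tr^r_{i,\min\{j,d+1\},\theta}\wt f$ in the definition of $\Omega_r$; see the proof of \cite[Lemma 5.4]{DX}. The equivalence is therefore Theorem \ref{thm:main} for $F$. The last two inequalities follow from it and \cite[Theorem 5.5]{DX}.
\end{proof}

\begin{rem}
The unweighted case is $m=2$, so it is covered in every dimension. This includes the interval $[-1,1]$, although the analogous statement on the circle is false.
\end{rem}

\part{Examples}

\section{Lower Bounds for the Number of Rotations}

We show that Corollary \ref{cor:best}, and hence Theorem \ref{thm:main}, cannot be much improved. Constants depend only on $d$, $r$ and $p$.

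\begin{thm}\label{thm:lower}
Let $d\ge2$, $r\in\NN$, $1\le p\le\infty$, $0<t\le1/16$ and $n=\lfloor1/t\rfloor$. Suppose that a nonempty finite set $S\subset O_t$ and a number $A\ge2$ satisfy
\begin{equation}\label{eq:assume}
 E_n(f)_p\le A\max_{Q\in S}\|\tr_Q^rf\|_p\quad\text{for all }f\in C(\sph).
\end{equation}
Then $d\ge3$, $p<\infty$, and
$$
 \#S\ge c\,\frac{\log(1/t)}{\log A}.
$$
\end{thm}

\begin{proof}
After doubling $A$ we may use complex-valued functions. Note that $\|\tr_Q^rf\|_p\le2^{r-1}\|\tr_Qf\|_p$. Let $\psi_\rho(x)=(1-|x-e_d|/\rho)_+$.

{\it Example 1: the circle.} Let $d=2$ and $f(\phi)=e^{im\phi}$ with $m\ge n$. Then $E_n(f)_p=\|f\|_p$. By Dirichlet's theorem, $m$ can be chosen so that $\max_{Q\in S}\|\tr_Qf\|_p$ is arbitrarily small. This contradicts \eqref{eq:assume}.

{\it Example 2: the uniform norm.} Let $|w|$ be the word length in the group generated by $S\cup S^{-1}$. For $R\in\NN$ define
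$$
 f(x)=\max_w\,(1-|w|/R)_+\,\psi_\rho(wx).
$$
Since $|wQ|$ and $|w|$ differ by at most $1$, we have $\|\tr_Qf\|_\infty\le1/R$ for $Q\in S$. Also $f(e_d)=\|f\|_\infty=1$, and the support of $f$ shrinks to a finite set as $\rho\to0$. Bounded polynomials of degree less than $n$ are equicontinuous, so $E_n(f)_\infty\ge1/3$ for small $\rho$. For large $R$ this contradicts \eqref{eq:assume} with $p=\infty$.

{\it Example 3: a wave packet.} In proving the bound on $k:=\#S$ we may assume that $t$ is small. Let $\rho=t^{3/4}$ and
$$
 f(x)=\psi_\rho(x)e^{i\lambda x_1},\qquad t^{-5/4}\le\lambda\le t^{-3/2}.
$$
For $Q\in O_t$ let $b_Q=\la Qe_d,e_1\ra$. Both $f$ and $T_Qf$ are supported where $|x-e_d|\le2\rho$, and there $|\la Qx-x,e_1\ra-b_Q|\le2t\rho$. Hence
$$
 |f(Qx)-e^{i\lambda b_Q}f(x)|\le t/\rho+2\lambda t\rho\le3t^{1/4}.
$$
Since $\|f\|_p\sim\rho^{(d-1)/p}$, this gives
\begin{equation}\label{eq:packet}
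 \|T_Qf-e^{i\lambda b_Q}f\|_p\le Ct^{1/4}\|f\|_p,\qquad Q\in O_t.
\end{equation}
By Dirichlet's theorem there is an integer $1\le j\le t^{-1/4}$ such that $\lambda=jt^{-5/4}$ satisfies $|e^{i\lambda b_Q}-1|\le Ct^{1/(4k)}$ for all $Q\in S$. With this $\lambda$,
\begin{equation}\label{eq:small}
 \max_{Q\in S}\|\tr_Q^rf\|_p\le Ct^{1/(4k)}\|f\|_p .
\end{equation}

On the other hand, let $Q=Q_{1,d,\theta}$ with $\theta=\arcsin(\pi/\lambda)\le Ct^{5/4}$. Then $Q\in O_t$ and $e^{i\lambda b_Q}=-1$. Let $P$ be a best approximation to $f$ of degree less than $n$. Bernstein's inequality on the orbits of $Q_{1,d,\theta}$ gives $\|\tr_QP\|_p\le n\theta\|P\|_p\le Ct^{1/4}\|f\|_p$. By \eqref{eq:packet},
$$
 2\|f\|_p\le\|f+T_Qf\|_p+\|\tr_QP\|_p+\|\tr_Q(f-P)\|_p\le Ct^{1/4}\|f\|_p+2E_n(f)_p .
$$
So $E_n(f)_p\ge\|f\|_p/2$ for small $t$. Now \eqref{eq:assume} and \eqref{eq:small} give $t^{-1/(4k)}\le CA$, which is the required bound.
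\end{proof}

\begin{rem}
Take $r=1$ and $p=2$, and apply \eqref{eq:gap} to $L^2(\sph)$. Together with \eqref{eq:DX}, Theorem \ref{thm:lower} shows that for $G=SO(d)$ the number of points in Theorem \ref{thm:gap} is also optimal up to the factor $\log\log(1/t)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABG} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang and M. M. Wood, Remarks on the disproof of the unit distance conjecture, preprint, 2026.

\bibitem{AR} N. Alon and Y. Roichman, Random Cayley graphs and expanders, \emph{Random Structures Algorithms} \textbf{5} (1994), 271--284.

\bibitem{BS} Y. Benoist and N. de Saxc\'e, A spectral gap theorem in simple Lie groups, \emph{Invent. Math.} \textbf{205} (2016), 337--361; arXiv:1405.1808.

\bibitem{BG} J. Bourgain and A. Gamburd, On the spectral gap for finitely-generated subgroups of $SU(2)$, \emph{Invent. Math.} \textbf{171} (2008), 83--121.

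\bibitem{BY} J. Bourgain and A. Yehudayoff, Expansion in $SL_2(\RR)$ and monotone expanders, \emph{Geom. Funct. Anal.} \textbf{23} (2013), 1--41.

\bibitem{BIS} R. Boutonnet, A. Ioana and A. Salehi Golsefidy, Local spectral gap in simple Lie groups and applications, \emph{Invent. Math.} \textbf{208} (2017), 715--802; arXiv:1503.06473.

\bibitem{DX} F. Dai and Y. Xu, Moduli of smoothness and approximation on the unit sphere and the unit ball, \emph{Adv. Math.} \textbf{224} (2010), 1233--1310; arXiv:0907.4968.

\bibitem{Di} Z. Ditzian, A modulus of smoothness on the unit sphere, \emph{J. Anal. Math.} \textbf{79} (1999), 189--200.

\bibitem{DP} Z. Ditzian and A. Prymak, Discrete $d$-dimensional moduli of smoothness, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014); arXiv:1404.0063.

\bibitem{Gr} A. Grigor'yan, Heat kernel upper bounds on a complete non-compact manifold, \emph{Rev. Mat. Iberoamericana} \textbf{10} (1994), 395--452.

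\bibitem{Ko} H. Koch, \emph{Galois Theory of $p$-Extensions}, Springer, Berlin, 2002.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Hecke operators and distributing points on the sphere I, \emph{Comm. Pure Appl. Math.} \textbf{39} (1986), S149--S186.

\bibitem{Ma} J. Matou\v sek, On embedding expanders into $\ell_p$ spaces, \emph{Israel J. Math.} \textbf{102} (1997), 189--197.

\bibitem{OA} OpenAI, Planar point sets with many unit distances, preprint, 2026.

\bibitem{Rus} Kh. P. Rustamov, On approximation of functions on the sphere, \emph{Russian Acad. Sci. Izv. Math.} \textbf{43} (1994), 311--329.

\bibitem{SX} P. Sarnak and X. Xue, Bounds for multiplicities of automorphic representations, \emph{Duke Math. J.} \textbf{64} (1991), 207--227.

\bibitem{Sw} S. \'Swierczkowski, A class of free rotation groups, \emph{Indag. Math. (N.S.)} \textbf{5} (1994), 221--226.

\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, Princeton, 1981.

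\end{thebibliography}

\end{document}
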